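# Weakly balanced contributions, consistency, and cardinal value for games with and without externalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** A solution has weakly balanced contributions if each player gains (loses) from another player's presence exactly when the latter gains (loses) from hers. We show that this requirement on signs, together with efficiency and symmetry for two-player games, forces contributions to be *exactly* balanced in essentially unique utility scales. The solution then has a potential and is the Shapley value computed in these scales. No continuity, monotonicity, additivity, or covariance is assumed. The theorem holds on an infinite universe of players, for games with externalities under a general class of restriction operators, and for non-transferable utility. We also determine all solutions that are consistent in the sense of Hart and Mas-Colell, or of Sobolev, and under which two players share gains and losses.

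## 1 Introduction

The Shapley value (Shapley, 1953) is often justified by the way it reacts to the departure of a player. Myerson (1980) characterizes it by balanced contributions, while Sobolev (1975) and Hart and Mas-Colell (1989) use consistency. Dutta et al. (2010) bring this approach to games with externalities (Thrall and Lucas, 1963). Casajus et al. (2024, 2025) single out one notion of a subgame for such games. They show that all three characterizations then lead to the solution of Macho-Stadler et al. (2007), the *MPW solution*.

Each of these characterizations postulates an equation between the gains of two different persons. In Myerson's theorem, it is the main axiom. In the consistency theorems, it enters as standardness for two-player games. This raises the question of how much of the value is explained by reciprocity and consistency, and how much by the postulated comparison.

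Without any comparison of magnitudes, all that is left of balanced contributions is that the effects of two players on each other have the same sign. This is the *weak balanced contributions* property of Casajus (2017). We show that it already contains the whole structure of the value, up to the scales in which payoffs are measured.

### 1.1 From ordinal axioms to cardinal values

Our main result (Theorem 3) concerns efficient solutions with weakly balanced contributions that treat equals equally in two-player games. For every such solution $\varphi$, there are continuous and strictly increasing functions $u_i$ such that
$$u_i(\varphi_i(w))-u_i(\varphi_i(w_{-j}))=u_j(\varphi_j(w))-u_j(\varphi_j(w_{-i}))$$
in all games $w$. The function $u_i$ depends on the game only through the stand-alone worth of player $i$, and these functions are unique up to origins and a common unit. Conversely, any choice of such functions yields exactly one efficient solution. In particular, monotonicity in the worth of the grand coalition, a potential, and an interpersonal comparison of gains all follow from the axioms. Asymmetric solutions are covered as well, provided that every payoff is attainable in two-player games.

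The theorem also determines how externalities are treated. With the subgames of Casajus et al. (2024), they can matter only through the average game on which the MPW solution is built.

Our second result removes standardness from the consistency theorems. We ask only that two players share a surplus or a loss, in proportions that may vary arbitrarily with the game. The solutions that are consistent in the sense of Hart and Mas-Colell are then exactly those above with scales that do not depend on the game (Theorem 7). Sobolev's consistency leaves only the MPW solution (Proposition 8). Theorems 3 and 7 extend to non-transferable utility, where they force egalitarianism (Theorem 9).

### 1.2 Relation to the literature

#### 1.2.1 Weakly balanced contributions

Casajus (2017) observes that many efficient solutions have weakly balanced contributions. Examples are the weighted Shapley values, also with weights that depend on stand-alone worths, as in Béal et al. (2018). He obtains the Shapley value by adding weak differential marginality, and the positively weighted Shapley values by adding marginality (Casajus, 2021). To our knowledge, the class had not been described without such an additional axiom on games of all sizes, even in the absence of externalities.

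Balancing contributions in *given* utility scales is an old idea. It yields the egalitarian solutions of Myerson (1980) and Kalai and Samet (1985). On positive games, logarithmic scales yield the proportional value (Ortmann, 2000; Feldman, 2002). Our contribution is the converse, that such scales must exist.

#### 1.2.2 Consistency

Hart and Mas-Colell (1989), Ortmann (2000), Feldman (2002), Dutta et al. (2010), and Casajus et al. (2025) fix a two-player rule and identify its consistent extension. Hart and Mas-Colell (1989, Section 5) and Calleja and Llerena (2019) leave the rule open, but impose covariance and monotonicity, which leads to weighted Shapley values. Theorem 7 needs neither assumption.

In spirit, our results are close to those of Lensberg (1987) and Young (1988), who derive separable utility representations from consistency in bargaining and in taxation. Our proofs use the familiar device of cloning players and the classical theorem on additive representations (Blaschke and Bol, 1938; Debreu, 1960).

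### 1.3 Structure of the paper

Section 2 sets up the model. Section 3 treats balanced contributions, Section 4 consistency, and Section 5 non-transferable utility. Section 6 concludes. All proofs are in the appendix.

## 2 Basic definitions and notation

Let $\mathbf U$ be a **universe** of at least three players. Player sets $N$ are finite subsets of $\mathbf U$. We write $n=|N|$, $s=|S|$, $S+i=S\cup\{i\}$, $S-i=S\setminus\{i\}$, and $x(S)=\sum_{i\in S}x_i$. The sign function takes the values $-1,0,1$.

### 2.1 Games without externalities and the $u$-Shapley values

A **TU game** on $N$ is a function $v:2^N\to\mathbb R$ with $v(\emptyset)=0$. The set of these games is $\mathbb V(N)$. We call $v(\{i\})$ the **stand-alone worth** of $i$. The subgame on $S$ is $v|_S$, and $v_{-i}=v|_{N-i}$. A **solution** assigns a vector in $\mathbb R^N$ to every game on every player set $N$. The Shapley value is denoted by $\mathrm{Sh}$.

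A **scale system** is a family $u=(u_{i,a})_{i\in\mathbf U,\,a\in\mathbb R}$ of continuous, strictly increasing functions $\mathbb R\to\mathbb R$. The functions need not be onto, and their dependence on $a$ is arbitrary. In a game $v$, player $i$ has the scale $u_i=u_{i,v(\{i\})}$. The system is **fixed** if $u_{i,a}$ does not depend on $a$.

**Lemma 1.** *For every scale system $u$ and every $v\in\mathbb V(N)$, there is exactly one family of vectors $x^S\in\mathbb R^S$, $\emptyset\ne S\subseteq N$, with $x^S(S)=v(S)$ and*
$$u_i(x_i^S)-u_i(x_i^{S-j})=u_j(x_j^S)-u_j(x_j^{S-i})\qquad\text{for all distinct }i,j\in S.\tag{1}$$
*Moreover, there is a potential $P:2^N\to\mathbb R$ with $u_i(x_i^S)=P(S)-P(S-i)$ for all $i\in S\subseteq N$.*

The **$u$-Shapley value** is $\mathrm{Sh}^u(v)=x^N$. By uniqueness, $x^S=\mathrm{Sh}^u(v|_S)$. If all scales are the identity, then $\mathrm{Sh}^u=\mathrm{Sh}$. Fixed linear scales give the positively weighted Shapley values.

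### 2.2 Games with externalities and the MPW solution

Let $\Pi(N)$ be the set of partitions of $N$, and let $\pi_{-i}$ be the partition $\pi$ with player $i$ deleted. A **TUX game** $w\in\mathbb W(N)$ assigns a worth $w(S,\pi)$ to each $S\subseteq N$ and $\pi\in\Pi(N\setminus S)$, with $w(\emptyset,\pi)=0$. TU games are the TUX games whose worths do not depend on $\pi$. These include all games with at most two players.

A **restriction operator** (Dutta et al., 2010) defines subgames $w_{-i}\in\mathbb W(N-i)$, where $w_{-i}(S,\pi)$ is a function of the worths $w(S,\tau)$ with $\tau_{-i}=\pi$. We call it **admissible** if

- $(w_{-i})_{-j}=(w_{-j})_{-i}$ for all $w$ and $i\neq j$, and
- $w_{-i}(S,\pi)=c$ whenever all the worths $w(S,\tau)$ with $\tau_{-i}=\pi$ equal $c$.

Linearity is not required. For instance, the minimum and the maximum are admissible. Throughout, an admissible operator is fixed. The subgames $w|_S$ are then well-defined, and on TU games they are the usual ones. The **auxiliary game** of $w$ is the TU game
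$$v_w(S)=w|_S(S,\emptyset).$$
Clearly, $v_{w|_S}=v_w|_S$. We set $\mathrm{Sh}^u(w)=\mathrm{Sh}^u(v_w)$.

The operator $r^\star$ of Casajus et al. (2024) is
$$w_{-i}(S,\pi)=\frac1{n-s}\Big(w(S,\pi\cup\{\{i\}\})+\sum_{B\in\pi}|B|\,w\big(S,(\pi\setminus\{B\})\cup\{B+i\}\big)\Big).$$
It is admissible, and its auxiliary game is the **average game**
$$v_w(S)=\sum_{\pi\in\Pi(N\setminus S)}\frac{\prod_{B\in\pi}(|B|-1)!}{(n-s)!}\,w(S,\pi)\tag{2}$$
(Casajus et al., 2025, Appendix). The MPW solution is the Shapley value of the game (2).

Our results for TUX games also hold, with the same proofs, for solutions defined on TU games only.

## 3 Balanced contributions

We first recall the cardinal characterization and then drop its cardinal content.

### 3.1 Myerson's characterization of the Shapley value

*Efficiency,* **EF.** For all $w\in\mathbb W(N)$, we have $\sum_{i\in N}\varphi_i(w)=w(N,\emptyset)$.

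*Balanced Contributions,* **BC.** For all $w\in\mathbb W(N)$ and distinct $i,j\in N$, we have $\varphi_i(w)-\varphi_i(w_{-j})=\varphi_j(w)-\varphi_j(w_{-i})$.

**Theorem 2** (Myerson, 1980; Casajus et al., 2025). *On TU games, EF and BC characterize the Shapley value. On TUX games with the operator $r^\star$, they characterize the MPW solution.*

### 3.2 The solutions with weakly balanced contributions

*Weak Balanced Contributions,* **WBC.** For all $w\in\mathbb W(N)$ and distinct $i,j\in N$, we have
$$\operatorname{sgn}\big(\varphi_i(w)-\varphi_i(w_{-j})\big)=\operatorname{sgn}\big(\varphi_j(w)-\varphi_j(w_{-i})\big).$$

We need just one of the following two properties. Both refer to two-player games only.

*2-Symmetry,* **2SY.** If $v\in\mathbb V(\{i,j\})$ and $v(\{i\})=v(\{j\})$, then $\varphi_i(v)=\varphi_j(v)$.

*2-Attainability,* **2A.** For all $i\ne j$ and $a,b,x\in\mathbb R$, there is some $v\in\mathbb V(\{i,j\})$ with $v(\{i\})=a$, $v(\{j\})=b$, and $\varphi_i(v)=x$.

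**Theorem 3.** *Let $\mathbf U$ be infinite, and let $\varphi$ be a solution for TUX games that satisfies 2SY or 2A. Then $\varphi$ satisfies efficiency (EF) and weak balanced contributions (WBC) if and only if $\varphi=\mathrm{Sh}^u$ for some scale system $u$.*

*The functions $u_{i,a}$ are unique up to additive constants and one common positive factor. Under 2SY, they can be chosen independently of $i$.*

The proof has three parts. First, we replace players by clones, which removes the externalities and yields continuity in the worth of the grand coalition. Second, we study the curve along which the payoffs of two players move when the worths of their joint coalitions vary. This curve turns out not to depend on the surrounding game, except through the two players' stand-alone worths and their payoffs without each other. Third, the presence of a third player forces these curves to be the level sets of an additive function.

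The universe has to be infinite, since otherwise the payoffs in a generic game on $\mathbf U$ could be perturbed without changing any sign. The assumption on two-player games cannot be omitted either.

**Example 4.** Let $\mathbf U=\{1,2,\dots\}$. Take the fixed scales $u_1(x)=u_2(x)=x$ and $u_k(x)=2^{-k}\tanh x$ for $k\ge3$. Modify $\mathrm{Sh}^u$ by transferring one unit from player 2 to player 1 whenever both are present and $v_w(\{1,2\})-v_w(\{1\})-v_w(\{2\})>4$. This solution satisfies EF and WBC, but it is not of the form $\mathrm{Sh}^{u'}$ for any scale system $u'$.

One might expect the usual invariance requirement to lead back to the Shapley value. Instead, it leaves two parameters.

*Covariance,* **COV.** For all $v\in\mathbb V(N)$, $\alpha>0$, and $\beta\in\mathbb R^N$, we have $\varphi(\alpha v+\beta)=\alpha\varphi(v)+\beta$, where $(\alpha v+\beta)(S)=\alpha v(S)+\beta(S)$.

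**Corollary 5.** *Let $\mathbf U$ be infinite. A solution satisfies EF, WBC, 2SY, and COV if and only if it equals $\mathrm{Sh}^u$, where for some $p,\lambda>0$,*
$$u_{i,a}(x)=\begin{cases}(x-a)^p,&x\ge a,\\-\lambda(a-x)^p,&x<a.\end{cases}$$

All these solutions split the surplus of a two-player game equally. Under $r^\star$, the MPW solution is the case $p=\lambda=1$.

**Example 6.** In the three-player public goods game of Maskin (2003), a single player earns 9 if the other two cooperate and 0 otherwise. The coalitions $\{1,2\}$, $\{1,3\}$, $\{2,3\}$, and $N$ earn 12, 13, 14, and 24. Under $r^\star$, all stand-alone worths are $4.5$. Each member of the three pairs gains $1.5$, $2$, and $2.5$, respectively. For $p=2$, the potential $P=P(N)$ solves
$$\sqrt{P-2.5^2}+\sqrt{P-2^2}+\sqrt{P-1.5^2}=10.5.$$
The payoffs are approximately $(7.70,\,8.03,\,8.27)$, compared with the MPW payoffs $(7.5,\,8,\,8.5)$.

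## 4 Consistency

In this section, the restriction operator is $r^\star$, and the universe may be finite.

### 4.1 The characterizations based on standardness

For $T\subsetneq N$ and $k\in N$, define the reduced games on $N\setminus T$ and on $N-k$ by
$$w^{HM,\varphi}_{-T}(S,\pi)=w(S\cup T,\pi)-\sum_{j\in T}\varphi_j(w|_{S\cup T}),$$
$$w^{So,\varphi}_{-k}(S,\pi)=\frac{s}{n-1}\big(w(S+k,\pi)-\varphi_k(w)\big)+\Big(1-\frac s{n-1}\Big)w_{-k}(S,\pi),$$
where $S\ne\emptyset$.

*HM Consistency,* **HMC.** For all $w\in\mathbb W(N)$, $T\subsetneq N$, and $i\in N\setminus T$, we have $\varphi_i(w^{HM,\varphi}_{-T})=\varphi_i(w)$.

*Sobolev Consistency,* **SC.** For all $w\in\mathbb W(N)$ and distinct $i,k\in N$, we have $\varphi_i(w^{So,\varphi}_{-k})=\varphi_i(w)$.

A solution is **standard** if it splits the surplus of every two-player game equally. Casajus et al. (2025) show that MPW is the only standard solution satisfying HMC, and the only standard solution satisfying EF and SC. They also show that HMC is equivalent to its special case $|T|=1$.

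### 4.2 Hart and Mas-Colell consistency without standardness

We keep only the qualitative part of standardness.

*2-Sharing,* **2SH.** For all $v\in\mathbb V(\{i,j\})$, the payoffs add up to $v(\{i,j\})$, and $\varphi_i(v)-v(\{i\})$ has the same sign as $\varphi_j(v)-v(\{j\})$.

**Theorem 7.** *A solution for TUX games satisfies HM consistency (HMC) and 2-sharing (2SH) if and only if it equals $\mathrm{Sh}^u$ for a fixed scale system $u$.*

Thus, a two-player rule that shares gains and losses has a consistent extension exactly if it equalizes gains in some scales. Three players suffice for this, and neither 2SY nor 2A is needed.

### 4.3 Sobolev consistency without standardness

Sobolev's reduced game averages amounts of money, and this fixes the scales.

**Proposition 8.** *MPW is the only solution for TUX games that satisfies EF, SC, and 2SH.*

## 5 Non-transferable utility

A **feasible set** for $S$ is a closed and comprehensive subset of $\mathbb R^S$ whose boundary meets each line parallel to a coordinate axis exactly once. Convexity is not required. An **NTU game** $V$ assigns a feasible set $V(S)$ to each non-empty coalition or, with externalities, a feasible set $V(S,\pi)$. A TU worth $c$ is identified with the half-space $\{x:x(S)\le c\}$.

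Admissible restriction operators and auxiliary games are defined as before, with sets in place of numbers. Intersection and union are examples. The stand-alone worth of $i$ is the largest feasible payoff in the subgame on $\{i\}$. In EF and 2SH, efficiency now means that the payoff vector lies on the boundary of the grand coalition's set. Without externalities, HMC refers to the reduced game
$$V_{-T}^{HM,\varphi}(S)=\big\{x\in\mathbb R^S:\big(x,(\varphi_j(V|_{S\cup T}))_{j\in T}\big)\in V(S\cup T)\big\}.$$

Lemma 1 remains true with $x^S\in\partial V(S)$ in place of $x^S(S)=v(S)$. Applied to the auxiliary game, it defines the **egalitarian solution** $\mathrm E^u$ in the scales $u$.

**Theorem 9.**

*(i) Let $\mathbf U$ be infinite. Let $\varphi$ be a solution for NTU games, with or without externalities, that satisfies 2SY or 2A on TU games. Then $\varphi$ satisfies EF and WBC if and only if $\varphi=\mathrm E^u$ for some scale system $u$.*

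*(ii) A solution for NTU games without externalities satisfies HMC and 2SH if and only if it equals $\mathrm E^u$ for a fixed scale system $u$.*

The proof of (ii) also works within convex-valued games and within hyperplane games. Under $\mathrm E^u$, the two-player outcomes for given stand-alone worths lie on one increasing curve. This fails for the Nash bargaining solution, which therefore has no consistent extension, as Maschler and Owen (1989) discovered. Part (ii) excludes in the same way every rule that satisfies 2SH and is not egalitarian in some scales.

## 6 Concluding remarks

The potential of the Shapley value and of the MPW solution does not depend on postulating equal gains. It follows from the agreement of signs across all populations, and the cardinal axioms only select the scales.

Two limitations remain. The restriction operator is taken as given, so the choice of $r^\star$ still rests on arguments such as those of Casajus et al. (2024). Moreover, the proofs use the unrestricted domain of games. We do not know whether the results hold within superadditive or convex games.

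## Appendix

A vector is **unisigned** if all its coordinates have the same sign. A unisigned vector whose coordinates add up to zero is zero. If all differences between points of a set are unisigned, then each coordinate is a strictly increasing, 1-Lipschitz function of the coordinate sum on that set. By a **level line**, we mean a line $\{(x,y):x+y=\sigma\}$.

### A.1 Proof of Lemma 1

*Existence.* Set $P(\emptyset)=0$ and $P(\{i\})=u_i(v(\{i\}))$. Let $s\ge2$, and suppose that $P$ has been constructed on the proper subsets of $S$. Consider the open intervals $J_i=P(S-i)+u_i(\mathbb R)$, $i\in S$. Both $J_i$ and $J_j$ contain $P(S-i)+P(S-j)-P(S-i-j)$. Hence $J=\bigcap_{i\in S}J_i$ is a non-empty open interval.

On $J$, the functions $x_i(q)=u_i^{-1}(q-P(S-i))$ are continuous and strictly increasing. At the upper end of $J$, one of them tends to $+\infty$. At the lower end, one of them tends to $-\infty$. So their sum equals $v(S)$ for exactly one $q$. Put $P(S)=q$ and $x^S=x(q)$. Both sides of (1) then equal $P(S)-P(S-i)-P(S-j)+P(S-i-j)$.

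*Uniqueness.* Let two families $x$ and $y$ agree on the proper subsets of $S$. By (1), $u_i(x_i^S)-u_i(y_i^S)$ does not depend on $i$. So $x^S-y^S$ is unisigned, and hence zero. ∎

### A.2 Construction of scales

We use the following classical result (Blaschke and Bol, 1938; Debreu, 1960; see Wakker, 1989, Chapter III). Its hypothesis is the Reidemeister condition, which contains the hexagon condition as a special case.

**Theorem 10.** *Let $F:\mathbb R^2\to\mathbb R$ be continuous, strictly increasing in the first variable, and strictly decreasing in the second. Suppose that*
$$F(x_0,y_0)=F(x_1,y_1),\quad F(x_0',y_0)=F(x_1',y_1),\quad F(x_0,y_0')=F(x_1,y_1')$$
*always imply $F(x_0',y_0')=F(x_1',y_1')$. Then $F$ has the same level sets as $u_1(x)-u_2(y)$ for some continuous, strictly increasing $u_1,u_2$. These are unique up to additive constants and a common positive factor.*

**Lemma 11.** *For distinct $i,j\in\mathbf U$ and $x,y\in\mathbb R$, let sets $L_{ij}(x,y)\subseteq\mathbb R^2$ be given, where $L_{ji}(y,x)$ is the mirror image of $L_{ij}(x,y)$. Assume the following.*

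*(A) The set $L_{ij}(x,y)$ meets every level line exactly once, and $(x'-x,y'-y)$ is unisigned for each of its points $(x',y')$.*

*(B) Let $K\subseteq\mathbf U$ have three elements, let $y\in\mathbb R^K$ and $\sigma\in\mathbb R$, and let $(b_{ij},b_{ji})\in L_{ij}(y_i,y_j)$ for the three pairs in $K$. Then there is some $c\in\mathbb R^K$ with $c(K)=\sigma$ and $(c_i,c_j)\in L_{ij}(b_{ik},b_{jk})$ whenever $\{i,j,k\}=K$.*

*Then there are continuous, strictly increasing functions $u_i$, $i\in\mathbf U$, with*
$$L_{ij}(x,y)=\{(x',y'):u_i(x')-u_i(x)=u_j(y')-u_j(y)\}.\tag{3}$$
*For each pair $i,j$, the sets $L_{ij}$ determine $(u_i,u_j)$ up to additive constants and a common positive factor.*

*Proof.* If $(x',y')\in L_{ij}(x,y)$, we write $[x,x']_i\sim[y,y']_j$ and say that these two *steps match*. By (A), $(x,y)\in L_{ij}(x,y)$. Let $1,2,3$ stand for any three players.

*Step 1: If $[y_1,z_1]_1\sim[y_3,z_3]_3$ and $[y_2,z_2]_2\sim[y_3,z_3]_3$, then $L_{12}(y_1,y_2)=L_{12}(z_1,z_2)$.*

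Take any $(b_{12},b_{21})\in L_{12}(y_1,y_2)$. Apply (B) with $b_{13}=z_1$, $b_{23}=z_2$, $b_{31}=b_{32}=z_3$, and $\sigma=b_{12}+b_{21}+z_3$. By (A) for the pairs $\{1,3\}$ and $\{2,3\}$, the vector $c-(b_{12},b_{21},z_3)$ is unisigned, and hence zero. So $(b_{12},b_{21})\in L_{12}(z_1,z_2)$. By (A), this inclusion of sets is an equality.

In particular, $[y_1,z_1]_1\sim[y_2,z_2]_2$. Thus, matching is transitive across three distinct players.

*Step 2: The sets $L_{12}(x,y)$ partition the plane into continuous, strictly increasing curves.*

Let $L=L_{12}(y_1,y_2)$ and $(b_1,b_2)\in L$. Apply (B) with $(b_{12},b_{21})=(b_1,b_2)$, $b_{13}=y_1$, $b_{23}=y_2$, and $b_{31}=b_{32}=y_3=0$. For each $\sigma$, we obtain $c=c(\sigma)$ with $(c_1,c_2)\in L$ and
$$[b_1,c_1]_1\sim[0,c_3]_3\sim[b_2,c_2]_2.$$
Two applications of Step 1 give $L_{12}(c_1,c_2)=L_{12}(b_1,b_2)$ and $L_{13}(c_1,c_3)=L_{13}(b_1,0)$. As this holds for all $\sigma$, (A) shows that all differences $c(\sigma')-c(\sigma)$ are unisigned. So $c(\cdot)$ is continuous and strictly increasing, and $c(b_1+b_2)=(b_1,b_2,0)$. Hence $c_1+c_2$ runs through a neighborhood of $b_1+b_2$.

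Let $\gamma(t)$ be the point of $L$ with coordinate sum $t$. We have shown that, near every $t$, the map $\gamma$ is continuous and strictly increasing, and $L_{12}(\gamma(t))$ is constant. Since $\mathbb R$ is connected, both statements hold globally. This proves the claim.

We call the curves *leaves*. Two steps match if and only if the pair of their initial points and the pair of their end points lie on one leaf.

*Step 3: Let $I,I'$ be steps of player 1 and $J,J'$ steps of player 2. If $I\sim J$, $I'\sim J$, and $I\sim J'$, then $I'\sim J'$.*

Suppose first that $I$ matches a step $H$ of player 3. Transitivity gives $J\sim H$ and $J'\sim H$, then $I'\sim H$, and finally $I'\sim J'$.

In general, the projections of the $(1,3)$-leaves to the first axis are open intervals that cover $\mathbb R$. By compactness, $I$ can be cut into finitely many consecutive steps, each of which matches a step of player 3. Cut $J$ and $J'$ at the corresponding points of the leaves, and cut $I'$ at the points corresponding to those of $J$. By the first case, the pieces of $I'$ and $J'$ match. Hence $I'\sim J'$.

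*Step 4: Representation of one pair.*

Let $F(x,y)$ be the first coordinate of the point at which the leaf through $(x,y)$ meets the level line with sum zero. Let $\gamma^q$ parametrize the leaf $\{F=q\}$ by the coordinate sum. Since leaves are continuous and disjoint, $F(x,y)-q$ has the sign of $x-\gamma^q_1(x+y)$. So the sets $\{F>q\}$ and $\{F<q\}$ are open, and $F$ is continuous. Both coordinates of $\gamma^q$ increase strictly, so $F$ is strictly increasing in $x$ and strictly decreasing in $y$. By Step 3, Theorem 10 applies. This gives (3) and the uniqueness claim for each pair separately.

*Step 5: The pairs fit together.*

Fix a representation $(u_1,u_2)$ of one pair. For $k\ne1,2$, let $(\tilde u_1,u_k)$ represent the pair $\{1,k\}$. For every sufficiently small $\delta>0$, some step of player 2 with $u_2$-length $\delta$ matches a step $H$ of player $k$. By transitivity, all steps of player 1 with $u_1$-length $\delta$ match $H$, so they have the same $\tilde u_1$-length. The continuous function $\tilde u_1\circ u_1^{-1}$ is therefore locally midpoint affine, and hence affine. After normalizing $(\tilde u_1,u_k)$, we may assume $\tilde u_1=u_1$.

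Now let $j,k\ne1$. Sufficiently short steps of $j$ and $k$ with equal lengths match a common step of player 1, and hence each other. By subdivision, all steps of equal length match. Steps of unequal length cannot match, since leaves are strictly increasing. This proves (3). ∎

### A.3 Replacing players by twins

In A.3–A.5, $\mathbf U$ is infinite, and $\varphi$ satisfies EF, WBC, and one of 2SY and 2A. For TU games $v$ and $v'$ on disjoint sets $N$ and $N'$, let $(v\oplus v')(S)=v(S\cap N)+v'(S\cap N')$.

**Lemma 12.** *Let $w\in\mathbb W(N)$ and $x\in\mathbb R^N$ with $x(N)=w(N,\emptyset)$. Call $\{i,j\}$ a link if $x_i=\varphi_i(w_{-j})$ and $x_j=\varphi_j(w_{-i})$. If the links connect $N$, then $\varphi(w)=x$. In particular,*
$$\varphi(v\oplus v')=(\varphi(v),\varphi(v')).\tag{4}$$

*Proof.* By WBC, $\varphi(w)-x$ is unisigned, and by EF it is zero. Equation (4) follows by induction on the number of players, since every pair with one member in each game is a link. ∎

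Let $k\ne i$. We call $(k,b)$ a **twin** of $(i,a)$ **with map** $h$ if the payoff vectors of the games on $\{i,k\}$ with stand-alone worths $a$ and $b$ form the graph of an increasing bijection $h:\mathbb R\to\mathbb R$. In this case, $(i,a)$ is a twin of $(k,b)$ with map $h^{-1}$, and $h(a)=b$ by (4).

**Lemma 13.** *For every $(i,a)$ and every $k\ne i$, there is some $b$ such that $(k,b)$ is a twin of $(i,a)$.*

*Proof.* Under 2SY, take $b=a$ and the identity map.

Under 2A, any $b$ works. Let $x$ and $x'$ be payoff vectors of two games on $\{i,k\}$ with stand-alone worths $a$ and $b$. Build a game $v$ on $\{i,k,m\}$ with stand-alone worths $a,b,0$ as follows. By 2A, choose $v(\{i,m\})$ so that $i$ gets $x_i'$ in this pair, and let $z$ be the payoff of $m$ there. Choose $v(\{k,m\})$ so that $m$ again gets $z$, and let $y$ be the payoff of $k$ there. Put $v(\{i,k\})=x_i+x_k$ and $v(\{i,k,m\})=x_i+x_k+z$.

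Lemma 12 gives $\varphi(v)=(x_i,x_k,z)$. By WBC, $(x_i-x_i',\,x_k-y)$ is unisigned. Since $y$ was chosen independently of $x$, the case $x=x'$ gives $y=x_k'$. So $x-x'$ is always unisigned. By 2A, both coordinates take all real values. ∎

**Lemma 14.** *Let $w\in\mathbb W(N)$ and $i\in N$. Let $(k,b)$, $k\notin N$, be a twin of $(i,v_w(\{i\}))$ with map $h$. Put $x^S=\varphi(w|_S)$. For $t\in\mathbb R$, define $\hat w^t\in\mathbb W(N+k)$ by*
$$\begin{aligned}
\hat w^t(S,\pi)&=w(S,\pi_{-k})&&\text{for }S\subseteq N,\\
\hat w^t(S-i+k,\pi)&=x^S(S-i)+h(x_i^S)&&\text{for }i\in S\subseteq N,\\
\hat w^t(S+k,\pi)&=x^S(S-i)+t+h(t)&&\text{for }i\in S\subseteq N.
\end{aligned}$$
*Then the following statements hold, where $i\in S\subseteq N$.*

*(i) In $\hat w^t|_{S-i+k}$, player $k$ gets $h(x_i^S)$, and each $m\in S-i$ gets $x_m^S$.*

*(ii) In $\hat w^t|_{S+k}$, player $i$ gets $t$, player $k$ gets $h(t)$, and each $m\in S-i$ gets $x^S_m$.*

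*(iii) If $w'$ differs from $w$ only in the worth of $N$, then $\varphi(w')-\varphi(w)$ is unisigned.*

*Proof.* By admissibility, $\hat w^t_{-k}=w$, and $\hat w^t_{-i}$ does not depend on $t$. We prove (i) and (ii) for all $t$ by induction on $s$. For $S=\{i\}$, they follow from EF and the definition of a twin.

Let $s\ge2$. Let $y$ be the payoff vector of the game in (i), and choose $t=h^{-1}(y_k)$. Let $z$ be the payoff vector of any game that differs from $w|_S$ at most in the worth of $S$. In $\hat w^t|_{S+k}$, change the worth of $S$ to $z(S)$ and the worth of $S+k$ to $z(S)+h(t)$.

This change does not affect the subgame without $m$, for any $m\in S$. In each of these subgames, $k$ gets $h(t)$. For $m=i$, this holds by the choice of $t$, and otherwise by the induction hypothesis. So all pairs $\{k,m\}$ are links for the vector $(z,h(t))$, which is therefore the payoff vector of the changed game. For $m\in S-i$, player $i$ gets $t$ without $m$, and $m$ gets $y_m$ without $i$. Thus, WBC gives
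$$\operatorname{sgn}(z_m-y_m)=\operatorname{sgn}(z_i-t)=\operatorname{sgn}(h(z_i)-y_k)\qquad\text{for all }m\in S-i.\tag{5}$$

For $z=x^S$, the differences $z_m-y_m$ and $h(z_i)-y_k$ add up to zero by EF. This proves (i). Now let $t$ be arbitrary. By (i) and the induction hypothesis, all pairs $\{m,i\}$ and $\{m,k\}$ with $m\in S-i$ are links for the vector described in (ii). This proves (ii). Finally, (iii) is trivial for $n=1$, and otherwise it is (5) for $S=N$ and $z=\varphi(w')$. ∎

By (iii) and EF, **payoffs are continuous in the worth of the grand coalition**.

We say that $\hat w^t_{-i}$ arises from $w$ by **replacing** $i$ by the twin $k$. By (i), the only effect on the payoffs in any subgame is that $k$ receives the $h$-image of the payoff of $i$. Coalitions containing $k$ have worths that do not depend on the partition, and every other coalition with this property keeps it.

Replace all players of $w$, one after the other, by new twins. The result is a TU game. Then replace the twins by the original players. We obtain a TU game $v$ on $N$ with $\varphi(v|_S)=\varphi(w|_S)$ for all $S$. By EF, $v=v_w$. Hence
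$$\varphi(w)=\varphi(v_w).\tag{6}$$
In A.4 and A.5, we may therefore restrict attention to TU games.

### A.4 The trade-off between two players

**Lemma 15.** *Let $v\in\mathbb V(N)$.*

*(i) Let $K\subseteq N$, $|K|\ge2$, and $\sigma\in\mathbb R$. The worths of the supersets of $K$ can be changed so that the members of $K$ receive $\sigma$ in total in every subgame $v|_S$ with $S\supseteq K$.*

*(ii) Let $i,j,k\in N$ be distinct with $\varphi_k(v_{-i})=\varphi_k(v_{-j})$. The worths of the supersets of $\{i,j,k\}$ can be changed so that $\varphi_i(v)=\varphi_i(v_{-k})$ and $\varphi_j(v)=\varphi_j(v_{-k})$. Consequently,*
$$\operatorname{sgn}\big(\varphi_i(v_{-k})-\varphi_i(v_{-j})\big)=\operatorname{sgn}\big(\varphi_j(v_{-k})-\varphi_j(v_{-i})\big).\tag{7}$$

*Proof.* (i) Put $v(K)=\sigma$, and treat the sets $S\supsetneq K$ in order of size. Suppose that $K$ receives less than $\sigma$ in $v|_S$. For each $m\in S\setminus K$, it receives $\sigma$ in $v|_{S-m}$, so some $i\in K$ has $\varphi_i(v|_S)<\varphi_i(v|_{S-m})$. By WBC, $\varphi_m(v|_S)<\varphi_m(v|_{S-i})$. Hence
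$$v(S)<\sigma+\sum_{m\in S\setminus K}\max_{i\in K}\varphi_m(v|_{S-i}).$$
The right-hand side does not depend on $v(S)$. So $K$ receives at least $\sigma$ if $v(S)$ is large. Likewise, it receives at most $\sigma$ if $v(S)$ is small. By continuity, some value of $v(S)$ gives exactly $\sigma$.

(ii) Let $x=(\varphi_i(v_{-k}),\varphi_j(v_{-k}),\varphi_k(v_{-i}))$. Apply (i) with $K=\{i,j,k\}$ and $\sigma=x(K)$. This leaves $v_{-i}$, $v_{-j}$, and $v_{-k}$ unchanged. By WBC for $\{i,k\}$ and $\{j,k\}$, the payoffs of $K$ differ from $x$ by a unisigned vector, so they equal $x$. Now WBC for $\{i,j\}$ gives (7). ∎

Let $i,j\notin M$ be distinct, and let $e\in\mathbb V(M+i)$ and $f\in\mathbb V(M+j)$ agree on the subsets of $M$. The set $M$ may be empty. Define
$$L(e,f)=\{(\varphi_i(v),\varphi_j(v)):v\in\mathbb V(M+i+j),\ v_{-j}=e,\ v_{-i}=f\}.$$
We call $v$ a **witness** of the corresponding point. Below, we *glue* games that agree on their common coalitions into a game on the union of their player sets. The remaining worths are chosen arbitrarily.

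**Lemma 16.**

*(i) The set $L(e,f)$ is a continuous, strictly increasing curve through $(\varphi_i(e),\varphi_j(f))$ that meets every level line exactly once.*

*(ii) Let $g\in\mathbb V(M+k)$, $k\notin M+i+j$, agree with $e$ and $f$ on $M$. If $(x,z)\in L(e,g)$ and $(y,z)\in L(f,g)$, then $(x,y)\in L(e,f)$.*

*(iii) If $m\in M$ and $\varphi_m(e)=\varphi_m(f)$, then $L(e,f)=L(e_{-m},f_{-m})$.*

*Proof.* (i) The set meets every level line by Lemma 15(i). By WBC, it therefore contains $(\varphi_i(e),\varphi_j(f))$.

Let $v$ and $v'$ be two witnesses. Form the game $\hat v^t$ of Lemma 14 with a twin $k$ of $i$ and $t=\varphi_i(v)$. In its subgame without $i$, players $k$ and $j$ get $h(t)$ and $\varphi_j(v)$. In its subgame without $j$, players $k$ and $i$ get $h(t)$ and $\varphi_i(v)$. Substitute $v'$ for the subgame without $k$. Only coalitions containing both $i$ and $j$ are affected, so the other two subgames stay the same. By (7), the vector $(\varphi_i(v')-\varphi_i(v),\varphi_j(v')-\varphi_j(v))$ is unisigned. The claim follows.

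(ii) Let $(x',y')$ be the point of $L(e,f)$ with $x'+y'=x+y$. Glue witnesses of the three points. By (7), $(x'-x,y'-y)$ is unisigned, and hence zero.

(iii) Glue $e$, $f$, and a witness of a point of $L(e_{-m},f_{-m})$. By Lemma 15(ii) with $k=m$, this point belongs to $L(e,f)$. By (i), the inclusion is an equality. ∎

The next lemma is the central step of the proof.

**Lemma 17.** *The curve $L(e,f)$ depends only on the players $i$ and $j$, on their stand-alone worths, and on the payoffs $\varphi_i(e)$ and $\varphi_j(f)$.*

*Proof.* We compare $i$ and $j$ with a player from an unrelated game. Let $g$ be a game with a distinguished player $\ell$, whose player set is disjoint from that of $e$. Put
$$\Lambda(e,g)=L(e\oplus g_{-\ell},\ e_{-i}\oplus g).$$

*Step 1: For given $g$, the curve $\Lambda(e,g)$ depends only on $i$, $e(\{i\})$, and $\varphi_i(e)$.*

Suppose that $\varphi_i(e)=\varphi_i(e_{-m})$ for a player $m\neq i$ of $e$. By WBC, $\varphi_m(e)=\varphi_m(e_{-i})$. By (4) and Lemma 16(iii), $\Lambda(e,g)=\Lambda(e_{-m},g)$. So we may remove any player whose removal leaves the payoff of $i$ unchanged.

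Now form $\hat e^t$ with a new twin $(k,b)$ of $i$ and $t=\varphi_i(e)$. By Lemma 14, $i$ gets $t$ in every subgame containing $i$ and $k$. She also gets $t$ in $\hat e^t_{-k}=e$. We may thus remove either $k$ or, one by one, all players other than $i$ and $k$:
$$\Lambda(e,g)=\Lambda(\hat e^t,g)=\Lambda(\hat e^t|_{\{i,k\}},g).$$
The worths in $\hat e^t|_{\{i,k\}}$ are $e(\{i\})$, $b$, and $t+h(t)$. For two games with the same data, we can use the same twin. This proves the claim.

*Step 2: For every $x\in\mathbb R$, there is a game $g$, avoiding any given finite set of players, such that $(x,z)\in\Lambda(e,g)$ for some $z$.*

Let $x\ge\varphi_i(e)$. The other case is symmetric. By replacing all players of $e$ by new twins, make two disjoint copies $e^1$ and $e^2$, in which the twins of $i$ are distinguished. The curve $\Lambda(e^1,e^2)$ meets every level line, so one of its coordinates is unbounded from above. Without loss of generality, it is the coordinate belonging to $e^1$.

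In a witness for $\Lambda(e^1,e^2)$, replace the players of $e^1$ by the original players of $e$. By Lemma 14(i), (4), and EF, the result is a witness for $\Lambda(e,e^2)$. Its first coordinate has been transformed by a fixed increasing bijection of $\mathbb R$. So the first coordinate is unbounded from above on the connected curve $\Lambda(e,e^2)$. It takes the value $\varphi_i(e)$, and hence also the value $x$. Put $g=e^2$.

*Step 3: Conclusion.*

Let $(e',f')$ be another pair with the same data as $(e,f)$, and let $(x,y)\in L(e,f)$. Choose $g$ and $z$ by Step 2, with $g$ disjoint from all four games. By (4) and Lemma 16(iii),
$$L(e,f)=L(e\oplus g_{-\ell},f\oplus g_{-\ell}),$$
and likewise for $(e',f')$. From $(x,y)\in L(e,f)$ and $(x,z)\in\Lambda(e,g)$, Lemma 16(ii) gives $(y,z)\in\Lambda(f,g)$. By Step 1, $(x,z)\in\Lambda(e',g)$ and $(y,z)\in\Lambda(f',g)$. Lemma 16(ii) now gives $(x,y)\in L(e',f')$. The reverse inclusion is symmetric. ∎

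### A.5 Proof of Theorem 3

*Sufficiency.* By Lemma 1, every $\mathrm{Sh}^u$ is efficient. It satisfies WBC by (1), because the scales are strictly increasing.

*Necessity.* Fix a profile $a\in\mathbb R^{\mathbf U}$ of stand-alone worths with finitely many non-zero entries. Define $L^a_{ij}(x,y)=L(e,f)$, where $i$ and $j$ have the stand-alone worths $a_i$ and $a_j$, and where $\varphi_i(e)=x$ and $\varphi_j(f)=y$.

Such games exist. Indeed, give each of the two players a new twin and a two-player game with that twin in which she gets the required payoff. Take the sum of these games, and let $M$ be the set of twins. By Lemma 17, $L_{ij}^a$ is well-defined and depends on $a$ only through $(a_i,a_j)$.

Condition (A) of Lemma 11 follows from Lemma 16(i). For (B), the same construction gives games on $M+i$, $i\in K$, that agree on $M$ and in which $i$ gets $y_i$. Glue witnesses of the three points $(b_{ij},b_{ji})$ into a game $v$ on $M\cup K$. By Lemma 15(i), we can arrange that the payoffs $c$ of $K$ add up to $\sigma$. Then
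$$(c_i,c_j)\in L(v_{-j},v_{-i})=L^a_{ij}(b_{ik},b_{jk}),$$
as required.

Lemma 11 now provides scales $u_i^a$, which we normalize by $u_i^a(0)=0$. By uniqueness for pairs, we can multiply them by a common factor so that $u_j^a=u_j^0$ whenever $a_j=0$. Let $a_i=a_i'$, and choose $j\neq i$ with $a_j=a_j'=0$. Uniqueness for the pair $\{i,j\}$ gives $u_i^a=u_i^{a'}$. So $u_{i,a_i}=u_i^a$ defines a scale system.

In every TU game $v$, the point $(\varphi_i(v),\varphi_j(v))$ lies on $L(v_{-j},v_{-i})$. By (3), the payoffs in the subgames of $v$ satisfy (1). Lemma 1 and (6) give $\varphi=\mathrm{Sh}^u$.

*Uniqueness of the scales.* Let $\varphi=\mathrm{Sh}^{u'}$ as well. Then $L_{ij}^a(x,y)$ is contained in the set that $u'$ defines by (3). The latter set meets each level line at most once, so the two coincide. The claim follows from uniqueness for pairs.

Under 2SY, two-player games give $u_{i,a}(t)-u_{i,a}(a)=u_{j,a}(t)-u_{j,a}(a)$ for all $a,t\in\mathbb R$. So the scales can be chosen independently of the player. ∎

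### A.6 Proofs for Example 4 and Corollary 5

*Example 4.* Efficiency is clear. The transfer is not affected by the removal of a player $k\ge3$. So WBC needs to be checked only for the pair $\{1,2\}$ when the transfer is made. Under $\mathrm{Sh}^u$, each of these two players contributes
$$D(S)=P(S)-P(S-1)-P(S-2)+P(S-1-2)$$
to the other in the subgame on $S$, and $D(\{1,2\})>2$. The difference $D(S)-D(S-k)$ is a signed sum of four values of $u_k$. Hence $D(N)>2-\sum_{k\ge3}4\cdot2^{-k}=1$. Both modified contributions $D(N)\pm1$ are thus positive.

The modified payoffs on $\{1,2\}$ are discontinuous in the joint worth. This is impossible for a $u'$-Shapley value. ∎

*Corollary 5.* The stated solutions clearly have the four properties. Conversely, Theorem 3 gives $\varphi=\mathrm{Sh}^u$ with $u_{i,a}=u_a$, and we normalize by $u_a(a)=0$. Let $\alpha>0$ and $\beta\in\mathbb R^{\mathbf U}$. By COV, $\varphi$ is also represented by the scales $x\mapsto u_{\alpha a+\beta_i}(\alpha x+\beta_i)$. By uniqueness,
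$$u_{\alpha a+\beta_i}(\alpha x+\beta_i)=\kappa(\alpha,\beta)\,u_a(x)\qquad\text{for all }i,a,x.$$

For $\alpha=1$ and any $\beta$ with a zero entry, we get $\kappa=1$. Hence $u_a(x)=u_0(x-a)$. For $\beta=0$, we get $u_0(\alpha x)=\kappa(\alpha,0)u_0(x)$. So $\kappa(\cdot,0)$ is multiplicative and strictly increasing, which implies $\kappa(\alpha,0)=\alpha^p$ with $p>0$. Normalize $u_0(1)=1$ and put $\lambda=-u_0(-1)$. ∎

### A.7 Proof of Theorem 7

*Sufficiency.* Let $\varphi=\mathrm{Sh}^u$ with $u$ fixed. Property 2SH is immediate. Put $x^S=\varphi(w|_S)$. By (2), the average game of $w_{-T}^{HM,\varphi}$ gives a non-empty $S\subseteq N\setminus T$ the worth
$$v_w(S\cup T)-x^{S\cup T}(T)=x^{S\cup T}(S).$$
So the vectors $(x_i^{S\cup T})_{i\in S}$ are efficient for this game. They satisfy (1) because the scales are fixed. By Lemma 1, they are the payoffs in its subgames. The case $S=N\setminus T$ is HMC.

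*Necessity.* We first derive EF. Consider an additive two-player game in which $i$ has the stand-alone worth $a$. By 2SH, $i$ gets $a$, and the game reduced to $i$ has the worth $a$. By HMC, EF holds for one-player games. In any game $w$, reducing to a single player $i$ then gives $\varphi_i(w)=w(N,\emptyset)-\sum_{j\ne i}\varphi_j(w)$.

Let $L_{ij}(x,y)$ be the set of payoff vectors of the games on $\{i,j\}$ with stand-alone worths $x$ and $y$. Condition (A) of Lemma 11 follows from 2SH. By EF, the game $w$ reduced to $\{i,j\}$ has the stand-alone worths $\varphi_i(w_{-j})$ and $\varphi_j(w_{-i})$. So HMC gives
$$(\varphi_i(w),\varphi_j(w))\in L_{ij}\big(\varphi_i(w_{-j}),\varphi_j(w_{-i})\big).\tag{8}$$

Condition (B) is (8) for the TU game with $v(\{i\})=y_i$, $v(\{i,j\})=b_{ij}+b_{ji}$, and $v(K)=\sigma$. Lemma 11 provides fixed scales. By (3) and (8), the vectors $\varphi(w|_S)$ satisfy (1). Lemma 1 gives $\varphi(w)=\mathrm{Sh}^u(v_w)$. ∎

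### A.8 Proof of Proposition 8

MPW is standard and satisfies EF and SC (Casajus et al., 2025). Conversely, let $\varphi$ satisfy the three axioms.

Let $g$ be a game on $\{1,2\}$ with stand-alone worths $a_1,a_2$ and surplus $G$. Define the three-player game $v=z+\beta$ as follows. Put $z(\{1,2\})=2G$, $z(\{1,2,3\})=G$, and $z=0$ otherwise, and put $\beta=(a_1-G/6,\,a_2-G/6,\,0)$. Let $y=\varphi(v)-\beta$.

Whatever the payoffs, the Sobolev reduced game on $\{i,j\}$ has the surplus $G-\frac12\big(z(\{i,k\})+z(\{j,k\})\big)$. This is zero for $k\in\{1,2\}$. Hence SC and 2SH give
$$y_1=G-y_2/2,\qquad y_2=G-y_1/2,\qquad y_3=-y_2/2,$$
that is, $y=(2G/3,\,2G/3,\,-G/3)$. The reduced game on $\{1,2\}$ is then $g$. So $\varphi_i(g)=a_i+G/2$, and $\varphi$ is standard.

Let $n\ge3$, and suppose that $\varphi=\mathrm{MPW}$ on smaller games. Put $d=\varphi(w)-\mathrm{MPW}(w)$. The games $w_{-k}^{So,\varphi}$ and $w_{-k}^{So,\mathrm{MPW}}$ differ by the additive game $S\mapsto-s\,d_k/(n-1)$. By SC, $d_i=-d_k/(n-1)$ for all $i\ne k$. Thus $d_i=d_i/(n-1)^2$, and $d=0$. ∎

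### A.9 Proof of Theorem 9

A line parallel to an axis meets a feasible set in a ray that ends at the boundary point. Hence slices of feasible sets are feasible, and their boundaries are the slices of the boundary. By comprehensiveness, two boundary points with a unisigned difference coincide.

The curve $x(q)$ in A.1 lies inside the feasible set near the lower end of $J$ and outside near the upper end. So it meets the boundary exactly once. Thus Lemma 1 extends, and $\mathrm E^u$ satisfies EF, WBC, and 2SH. For fixed $u$ and without externalities, HMC follows as in A.7.

(i) TU games are closed under restriction. By Theorem 3, $\varphi=\mathrm{Sh}^u$ on TU games. Now apply the construction of Lemma 14 to an NTU game $V$, reading the worths of the coalitions containing $k$ as half-spaces. Parts (i) and (ii) of that lemma are proved as before, with $z=x^S$ and with the feasible set of $S$ left unchanged. Indeed, that proof adds up payoffs only in coalitions containing $k$.

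Replacing all players by twins and back, as for (6), gives a TU game $v$ with $\varphi(v|_S)=\varphi(V|_S)$ for all $S$. These vectors satisfy (1), and by EF they lie on the respective boundaries. Hence $\varphi(V)=\mathrm E^u(V)$.

(ii) TU games are closed under reduction. By Theorem 7, $\varphi=\mathrm{Sh}^u$ on TU games for some fixed $u$. As in A.7, $\varphi$ is efficient, and a game $V$ reduced to $\{i,j\}$ has the stand-alone worths $\varphi_i(V_{-j})$ and $\varphi_j(V_{-i})$. So HMC and 2SH imply WBC.

Consider a game $g$ on $\{1,2\}$ with stand-alone worths $a_1,a_2$ and feasible set $B$, and let $b=\mathrm E^u(g)$. Define $V$ on $\{1,2,3\}$ as follows. The stand-alone worths are $a_1,a_2,0$. The pairs $\{1,2\}$, $\{1,3\}$, and $\{2,3\}$ have the TU worths $b_1+b_2$, $a_1$, and $a_2$. Finally,
$$V(\{1,2,3\})=\{x:(x_1+x_3,x_2)\in B\}.$$

Then $\varphi(V_{-3})=b$, and player 3 gets 0 in $V_{-1}$ and in $V_{-2}$. By WBC, $\varphi(V)-(b_1,b_2,0)$ is unisigned. Both vectors are boundary points, so $\varphi(V)=(b_1,b_2,0)$. The game $V$ reduced to $\{1,2\}$ is therefore $g$, and HMC gives $\varphi(g)=b$.

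So $\varphi=\mathrm E^u$ on two-player games. Reducing an arbitrary game and its subgames to pairs now yields (1). Hence $\varphi=\mathrm E^u$. ∎
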